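\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\dia}{$\diamond$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\title{Counting Roots Over Prime Power Rings by Multiplying Subproblems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and let $f\in\Z[x]$ have degree $d$ and coefficients of
absolute value $<p^t$. We give a short proof that the number of roots of $f$
in $\Z/(p^t)$ can be computed in deterministic time $(d+t+\log p)^{O(1)}$.
This bound is due to Dwivedi, Mittal, and Saxena, and it contains the earlier
bound $(d+\log p+2^t)^{O(1)}$ of Cheng, Gao, Rojas, and Wan. Both of those
proofs compute with trees of multivariate ideals. Ours reduces the problem to
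smaller instances of itself, using only univariate gcds and determinants.
\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$, an integer $t\geq 1$, and a polynomial $f\in\Z[x]$ of degree
$d$ whose coefficients have absolute value $<p^t$. We study the problem of
computing $N_t(f)$, the number of roots of $f$ in $\Z/(p^t)$. These numbers
determine the Igusa zeta function of $f$, and computing them is the main step
in computing that function \cite{ds}. They can be exponentially large in the
size of the input, so the roots have to be counted without being listed.

For $t=1$ the answer is the degree of $\gcd(f,x^p-x)$ in $\F_p[x]$, and the
case $t=2$ is treated in \cite{hjpw}. Cheng, Gao, Rojas, and Wan \cite{cgrw}
handled all $t$ in deterministic time $(d+\log p+2^t)^{O(1)}$. They encode the
$p$-adic digits of the roots by a tree of triangular ideals, which they
decompose with Gr\"obner bases and lift by the Teichm\"uller map. Dwivedi,
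Mittal, and Saxena \cite{dms} made the dependence on $t$ polynomial. Their
proof also uses triangular ideals in up to $t$ variables. It develops
reduction, zero-divisor testing, and gcds modulo such ideals, and then bounds
the size of a tree whose subtrees are copied whenever an ideal factors.

The problem is much easier if one can find roots in $\F_p$. For each root $r$
of $f$ mod $p$, one divides $f(r+px)$ by the largest possible power of $p$ and
recurses on the quotient $g_r$. This recursion goes back at least to Schmidt
and Stewart \cite{ss} (see \cite{bd} for an exposition), and it gives the
randomized polynomial-time algorithms of \cite{blq,krrz}. A recent preprint
\cite{openai} announces deterministic polynomial-time factoring over $\F_p$,
by way of a zero-free theorem for Hecke $L$-functions. That would derandomize
these algorithms, but it is a far deeper statement than the one considered
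here, and we make no use of it.

Our starting point is that the recursion asks only for \emph{sums} of root
counts of the $g_r$. When polynomials have no roots in common mod $p$, the sum
of their root counts is the root count of their \emph{product}. And a product
over all the roots $r$ of a known polynomial can be computed without finding
any of them. This leads to a short proof of the following.

\begin{thm}\label{main}
For $f$, $p$, and $t$ as above, $N_t(f)$ can be computed deterministically in
time $(d+t+\log p)^{O(1)}$, and hence in time $(d+\log p+2^t)^{O(1)}$.
\end{thm}

\noindent
The proof is completed in Section \ref{sec:alg}, and the routine costs are
recorded in Section \ref{sec:ca}. Beyond elementary algebra, we quote only
Hensel's Lemma for simple roots and a division-free algorithm for
determinants. The statement is that of \cite[Thm.\ 1]{dms}, so our
contribution is the proof. It has two main ingredients:
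\begin{itemize}
\item We merge a whole family of the $g_r$ into one polynomial in $\Z[x]$,
computed as a determinant. Each recursive call is then an ordinary instance of
the original problem. No variables accumulate, and no ideals are stored,
decomposed, or lifted.
\item Different $g_r$ may share roots mod $p$, and then their product has the
wrong count. We separate these roots by replacing $g_r(x)$ with $g_r(x+cr)$.
A suitable $c$ is recognized by counting roots in $\F_p$.
\end{itemize}

Several of the tools are borrowed. Lemma \ref{lem:zoom} is known from the
work on the recursion above; see in particular \cite{krrz}, which also has the
degree argument that bounds the number of calls. Splitting a modulus by gcds,
as in Section \ref{sec:sort}, is done in \cite{cgrw,dms} and is a simple case
of dynamic evaluation \cite{d5}. A determinant at a companion matrix appears
in \cite[Sec.\ 2.1]{cgrw}, where it is used over $\F_p$ in the case $t=3$. The
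substitution $x\mapsto x+cr$ is Trager's device for making a norm squarefree
\cite{trager}. What appears to be new is the use of the shifted norm, modulo a
power of $p$, as the next instance of the counting problem.

\section{Overview of the Approach}
We write $\Z_p$ for the $p$-adic integers and use a bar for reduction mod $p$.
A polynomial $f\in\Z_p[x]$ is \emph{primitive} if $\bar f\neq 0$. The count
$N_t(f)$ makes sense for $f\in\Z_p[x]$. It depends only on $f$ mod $p^t$, and
it is unchanged by a translation $x\mapsto x+b$ with $b\in\Z_p$.

Let $f$ be primitive, let $r\in\F_p$ be a root of $\bar f$, and let
$\rho\in\Z_p$ be a lift of $r$. Write
\[ f(\rho+px)=p^{\sigma(r)}g_\rho(x),\qquad g_\rho\in\Z_p[x]
   \text{ primitive}. \]
Following \cite{bd}, we call the integer $\sigma(r)\geq 1$ the
\emph{thickness} of $r$. It does not depend on the lift, since replacing
$\rho$ by $\rho+pb$ only translates $x$ by $b$.

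\begin{lemma}\label{lem:zoom}
With this notation, let $s=\sigma(r)$ and $t\geq 1$.
\begin{enumerate}
\item[(a)] We have $\deg\bar g_\rho\leq s$, and the thicknesses of all the
roots of $\bar f$ in $\F_p$ add up to at most $\deg\bar f$.
\item[(b)] The number of roots of $f$ in $\Z/(p^t)$ that reduce to $r$ is
$p^{t-1}$ if $s\geq t$, and is $p^{s-1}N_{t-s}(g_\rho)$ if $s<t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f(\rho+x)=\sum_j b_jx^j$, so that $g_\rho=\sum_j b_jp^{j-s}x^j$. The
terms with $j>s$ vanish mod $p$. If $\mu$ is the multiplicity of $r$ in
$\bar f$, then $b_\mu$ is a unit, so $s\leq\mu$. Summing over $r$ gives (a).

The residues that reduce to $r$ are $\rho+pa$, with $a$ running mod $p^{t-1}$,
and $f(\rho+pa)=p^sg_\rho(a)$. If $s\geq t$, they are all roots. If $s<t$, the
condition is $g_\rho(a)\equiv 0 \pmod{p^{t-s}}$, and each class mod $p^{t-s}$
contains $p^{s-1}$ classes mod $p^{t-1}$.
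\end{proof}

So we have to add up $N_{t-s}(g_\rho)$ over the roots of each thickness $s<t$.
The next observation turns such a sum into a single count.

\begin{lemma}\label{lem:prod}
Suppose no two of $G_1,\ldots,G_n\in\Z_p[x]$ have a common root in $\F_p$.
Then for every $k\geq 1$,
\[ N_k(G_1\cdots G_n)=N_k(G_1)+\cdots+N_k(G_n). \]
\end{lemma}

\begin{proof}
For $a\in\Z_p$, all but at most one of the values $G_i(a)$ are units. So $p^k$
divides their product if and only if it divides exactly one of them.
\end{proof}

\begin{ex}
Let $p$ be odd, $f=(x^2-1)^2$, and $t=4$. The roots $\pm1$ both have thickness
$2$, and $g_{\pm1}=x^2(2\pm px)^2$. Each of these has $p$ roots mod $p^2$, so
$N_4(f)=p\cdot 2p$. The product $g_1g_{-1}$ has only $p$ roots mod $p^2$,
because both factors vanish at $0$. The shifted product $g_1(x+1)g_{-1}(x-1)$
has the desired $2p$ roots. \dia
\end{ex}

Two tasks remain: to group the roots of $\bar f$ by thickness, and to compute
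a suitable shifted product for each group. We represent a nonempty set
$\{r_1,\ldots,r_n\}\subseteq\F_p$ by the polynomial $h=\prod_i(y-r_i)$, and we
write $\tilde h\in\Z[y]$ for its monic lift with coefficients in
$\{0,\ldots,p-1\}$. Hensel's Lemma says that a simple root mod $p$ lifts to a
root in $\Z_p$ (see, e.g., \cite{gouvea}), so
\[ \tilde h=\prod_{i=1}^n(y-\rho_i),\qquad \rho_i\in\Z_p,\quad
   \bar\rho_i=r_i. \]
The $\rho_i$ occur only in the proofs and are never computed.

\section{From Thickness to GCDs}\label{sec:sort}
Let $f\in\Z[x]$ be primitive. For $s\geq 1$, let $m_s\in\F_p[y]$ be the
product of $y-r$ over the roots $r\in\F_p$ of $\bar f$ with $\sigma(r)\geq s$.
Then $m_1=\gcd(\bar f(y),y^p-y)$, and $m_s/m_{s+1}$ represents the roots of
thickness exactly $s$. If $m_s=1$ then $m_{s+1}=1$. Otherwise we obtain
$m_{s+1}$ as follows.

\begin{lemma}\label{lem:sort}
Let $\sum_j u_j(y)x^j\in\Z[x,y]$ be the remainder of $f(y+px)$ on division by
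$\tilde m_s(y)$. Then $p^s$ divides every $u_j$, and
\[ m_{s+1}=\gcd\bigl(m_s,\ \overline{u_0/p^s},\ \overline{u_1/p^s},\
   \ldots\bigr). \]
\end{lemma}

\begin{proof}
At each root $\rho$ of $\tilde m_s$ we have $f(\rho+px)=\sum_j u_j(\rho)x^j$,
so $p^s$ divides $u_j(\rho)$. The differences of these roots are units in
$\Z_p$, and $\deg u_j<\deg m_s$, so Lagrange interpolation shows that $p^s$
divides $u_j$. By the same identity, $\sigma(\bar\rho)\geq s+1$ if and only if
every $u_j/p^s$ vanishes mod $p$ at $\rho$.
\end{proof}

\section{From Sums to Determinants}\label{sec:merge}
Let $f\in\Z[x]$ be primitive with $\deg\bar f\leq d$. Suppose that $h$
represents $n\geq 1$ roots $r_1,\ldots,r_n$ of $\bar f$, all of the same
thickness $s$. Lemma \ref{lem:zoom}(a) gives $ns\leq d$. Let $M$ be the
companion matrix of $\tilde h$, and for $c\in\Z$ define
\begin{equation}\label{eq:def}
 F_c(x)=p^{-ns}\det f\bigl((1+cp)M+pxI_n\bigr).
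\end{equation}
The matrix $M$ is diagonalizable over $\Q_p$ with eigenvalues
$\rho_1,\ldots,\rho_n$. Therefore
\begin{equation}\label{eq:prod}
 F_c(x)=\prod_{i=1}^n p^{-s}f\bigl(\rho_i+p(x+c\rho_i)\bigr)
       =\prod_{i=1}^n g_{\rho_i}(x+c\rho_i).
\end{equation}

\begin{lemma}\label{lem:merge}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] $F_c$ is a primitive polynomial in $\Z[x]$ with
$\deg\bar F_c\leq ns$. For every $k\geq1$, its reduction mod $p^k$ has degree
less than $d+k$.
\item[(b)] Suppose that $n=1$ or $p>d^2$, and let $c\in\{0,1,\ldots,d^2\}$
maximize $N_1(F_c)$. Then $N_k(F_c)=\sum_{i=1}^n N_k(g_{\rho_i})$ for every
$k\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:prod} and Lemma \ref{lem:zoom}(a), $F_c$ is a primitive
element of $\Z_p[x]$ and $\deg\bar F_c\leq ns$. The determinant in
\eqref{eq:def} is a polynomial in $px$ with integer coefficients. So the
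coefficient of $x^j$ in $F_c$ lies in $p^{j-ns}\Z\cap\Z_p$. It is thus an
integer, and it is divisible by $p^k$ once $j\geq d+k$.

(b) Let $Z_i$ be the set of roots of $\bar g_{\rho_i}$ in $\F_p$, so that
$\sum_i|Z_i|\leq ns\leq d$. The $i$th factor of \eqref{eq:prod} has root set
$Z_i-cr_i$ in $\F_p$. Call $c$ \emph{good} if these $n$ sets are pairwise
disjoint. Then $N_1(F_c)\leq\sum_i|Z_i|$, with equality exactly when $c$ is
good.

If $n=1$, every $c$ is good. In general, a value of $c$ that is not good
reduces mod $p$ to $(a-b)/(r_i-r_j)$ for some $i<j$, $a\in Z_i$, and
$b\in Z_j$. This excludes at most $\binom d2$ residues. If $p>d^2$, then
$0,1,\ldots,d^2$ are distinct mod $p$, so one of them is good. In both cases
every maximizer is therefore good. Now apply Lemma \ref{lem:prod} to
\eqref{eq:prod}, and recall that translation does not change $N_k$.
\end{proof}

\section{The Algorithm for Arbitrary $t$}\label{sec:alg}
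Algorithm \ref{alg} puts these steps together. The prime $p$ and the degree
$d$ of the original input stay fixed throughout the recursion.

\begin{algorithm}[ht]
\caption{Counting roots in $\Z/(p^t)$}\label{alg}
\begin{algorithmic}[1]
\Function{count}{$f,t$}
  \Comment{$f\in\Z[x]$ primitive, $\deg\bar f\leq d$, $t\geq 1$}
  \State Compute $m_1,\ldots,m_t$ as in Section \ref{sec:sort}
  \State $N\gets p^{t-1}\deg m_t$
  \For{each $s\in\{1,\ldots,t-1\}$ with $m_s\neq m_{s+1}$}
    \State $L\gets\{m_s/m_{s+1}\}$
    \State If $p\leq d^2$, replace $L$ by the set of monic linear factors of
           $m_s/m_{s+1}$
    \For{each $h\in L$}
      \State Compute $F_c$ mod $p^{t-s}$ from \eqref{eq:def}, for
             $c=0,1,\ldots,d^2$
      \State Let $F$ be one of these with the most distinct roots in $\F_p$
      \State $N\gets N+p^{s-1}\cdot\textsc{count}(F,t-s)$
    \EndFor
  \EndFor
  \State \Return $N$
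\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{main}]
If $f\equiv 0\pmod{p^t}$, the answer is $p^t$. Otherwise $f=p^vf_0$ with $v<t$
and $f_0$ primitive, and $N_t(f)=p^vN_{t-v}(f_0)$. So we may assume that $f$
is primitive.

We show by induction on $t$ that $\textsc{count}(f,t)$ returns $N_t(f)$. By
Lemma \ref{lem:zoom}(b), Line 3 counts the roots of $f$ that lie above roots
of $\bar f$ of thickness at least $t$. For $t=1$ these are all the roots.
Every other root of $\bar f$ in $\F_p$ is a root of exactly one of the
polynomials $h$ in Line 7. For each such $h$, Line 6 ensures that $\deg h=1$
or $p>d^2$. By Lemma \ref{lem:merge}(a), the pair $(F,t-s)$ is a valid input.
By induction and Lemma \ref{lem:merge}(b), Line 10 adds
$p^{s-1}\sum_iN_{t-s}(g_{\rho_i})$. By Lemma \ref{lem:zoom}(b), this is the
number of roots of $f$ above the roots of $h$. Hence the output is correct.

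To bound the number of calls, give the call $\textsc{count}(f,t)$ the weight
$\deg\bar f$. Its child for $h$ has weight at most $s\deg h$, by Lemma
\ref{lem:merge}(a). The positive integers $s\deg h$ add up to at most
$\deg\bar f$, by Lemma \ref{lem:zoom}(a). So a call of weight $e$ has at most
$e$ children, and their total weight is at most $e$. It follows that each
level of the recursion has total weight at most $d$, and that each level below
the top has at most $d$ calls. Since $t$ decreases at every step, there are at
most $1+d(t-1)$ calls.

Finally, by Lemma \ref{lem:merge}(a), the polynomial passed to any call has
degree less than $d+t$, and its coefficients have absolute value less than
$p^t$. As we check in Section \ref{sec:ca}, the work within one call is then
$(d+t+\log p)^{O(1)}$.
\end{proof}

\section{Computer Algebra Discussion}\label{sec:ca}
We now verify the cost of a single call. Here $d$ and $t$ are the parameters
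of the original input. Put
\[ R=\Z[x]/(p^{d+t},\,x^{d+t}). \]
An element of $R$ takes $O((d+t)^2\log p)$ bits, and the ring operations take
time $(d+t+\log p)^{O(1)}$.

\emph{Computations over $\F_p$.} For a nonzero $G\in\F_p[x]$ of degree at most
$d$, we find $\gcd(G,x^p-x)$ by repeated squaring mod $G$ followed by Euclid's
algorithm. This gives $m_1$ in Line 2 and the root counts in Line 9. The other
gcds in Line 2 use Euclid's algorithm alone. Line 6 applies only when
$p\leq d^2$, and there we simply test every element of $\F_p$.

\emph{Remainders.} Lemma \ref{lem:sort} needs the $u_j$ only mod $p^{s+1}$,
where $s<t$, and $u_j=0$ for $j\geq d+t$. So it is enough to evaluate
$f(y+px)$ by Horner's rule in $R[y]/(\tilde m_s)$, which has rank at most $d$
over $R$.

\emph{Determinants.} Since $ns\leq d$, Line 8 needs the determinant in
\eqref{eq:def} only mod $p^{d+t}$. That determinant is a polynomial in $px$,
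so its terms of degree at least $d+t$ vanish mod $p^{d+t}$, and we may compute
it in $R$. We form the matrix $f((1+cp)M+pxI_n)$ by Horner's rule. We then
apply Berkowitz's algorithm \cite{berk}, which computes the determinant of an
$n\times n$ matrix over any commutative ring with $n^{O(1)}$ additions,
subtractions, and multiplications. One call needs at most $d(d^2+1)$ such
determinants, each with $n\leq d$.

The remaining arithmetic is on integers of size at most $p^t$. So each call
takes time $(d+t+\log p)^{O(1)}$, as claimed.

\end{document}
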